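\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}

\title{Close Lattice Points on Typical Circles:\\
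An Exponential Law for the Shortest Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integer $k\geq2$ and a sum of two squares $n$, let $\ell_k(n)$
be the length, as a fraction of a quarter circle, of the shortest arc
of $u^2+v^2=n$ containing $k$ lattice points. We prove that
$\ell_k(n)^{k-1}$, multiplied by an explicit arithmetic factor, has an
exponential limiting distribution as $n$ ranges over the sums of two
squares up to $X$. The convergence is uniform for
\[
2\leq k\leq\Bigl(\frac{\log2}{2}-\eps\Bigr)
\frac{\log\log X}{\log\log\log X}.
\]
In particular, for every fixed $k$ and almost all such $n$,
\[
\ell_k(n)=(\log n)^{-\kappa_k+o(1)},
\qquad
\kappa_k=\frac{\log(2^k-1)}{2(k-1)}.
\]
We also determine the normal order of the largest number of lattice
points on an arc whose length is the mean spacing. It is
$\log r/\log\log r$, where $4r$ is the number of lattice points on the
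circle.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

K\'atai and K\"ornyei \cite{KK} and Erd\H{o}s and Hall \cite{EH} showed
that the lattice points on most circles are equidistributed. Kurlberg
and Lester \cite{KL} showed that their spacings are Poissonian. These
results describe the bulk of the points. Here we study the most crowded
arcs of a typical circle.

\subsection{Short arcs on typical circles}

Let $\cS$ be the set of positive integers that are sums of two squares,
and put $\cS(X)=\cS\cap[1,X]$. A property holds for \emph{almost all}
$n\in\cS$ if it fails for $o(\#\cS(X))$ elements of $\cS(X)$. Write
$a_p$ for the exponent of the prime $p$ in $n$. The circle
$u^2+v^2=n$ carries $4r(n)$ lattice points, where
\[
r(n)=\prod_{p\equiv1\ (\mathrm{mod}\ 4)}(a_p+1).
\]
For $k\geq2$, let $\ell_k(n)$ be the least $\ell$ such that some closed
arc of length $\ell\cdot\pi\sqrt n/2$ contains $k$ lattice points. We
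put $\ell_k(n)=\infty$ if $4r(n)<k$.

Cilleruelo and C\'ordoba \cite{CC} proved that an arc of length
$n^{1/4-\eps}$ contains $O_\eps(1)$ lattice points. Cilleruelo and
Granville \cite{CG} conjectured the same for arcs of length
$n^{1/2-\eps}$, and a proof is announced in the recent preprint
\cite{Arcs}. On a typical circle, close points first appear on much
longer arcs. Bourgain and Rudnick \cite{BR} proved that
$\ell_2(n)\geq n^{-\eps}$ for almost all $n\in\cS$, and Granville and
Wigman \cite{GW} sharpened this to
$\ell_2(n)\geq(\log n)^{-1-o(1)}$. With the pigeonhole principle, this
gives
\begin{equation}\label{eq:known}
(\log n)^{-1-o(1)}\leq\ell_k(n)\leq(\log n)^{-(\log2)/2+o(1)}
\end{equation}
for fixed $k$ and almost all $n\in\cS$. For $k=2$, Granville and Wigman
\cite[Section~3]{GW} predicted the exponent $(\log3)/2$ from a random
model and left the proof open. For $k\geq3$, we know of no published
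improvement of \eqref{eq:known}.

Define
\[
R_k(n)=\prod_{p\equiv1\ (\mathrm{mod}\ 4)}\bigl((a_p+1)^k-a_p^k\bigr),
\qquad
w_2=1,\qquad w_k=2\quad(k\geq3).
\]
Our main result determines the limiting distribution of $\ell_k(n)$,
and it allows $k$ to grow.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. As $X\to\infty$,
\[
\frac1{\#\cS(X)}\,
\#\left\{n\in\cS(X)\,\middle|\,
\frac{R_k(n)\,\ell_k(n)^{k-1}}{w_k\,(k-1)!}>t\right\}
=\ee^{-t}+o(1),
\]
uniformly for $t\geq0$ and
\begin{equation}\label{eq:k-range}
2\leq k\leq\Bigl(\frac{\log2}{2}-\eps\Bigr)
\frac{\log\log X}{\log\log\log X}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:fixed}
For every fixed $k\geq2$ and almost all $n\in\cS$, we have
\[
\ell_k(n)=(\log n)^{-\kappa_k+o(1)},
\qquad
\kappa_k=\frac{\log(2^k-1)}{2(k-1)}.
\]
Consequently, if $\kappa_{k+1}<c<\kappa_k$, then for almost all
$n\in\cS$ the largest number of lattice points on an arc of length
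$\sqrt n\,(\log n)^{-c}$ is exactly $k$.
\end{corollary}

The exponents $\kappa_k$ decrease strictly from $(\log3)/2$ to the
limit $(\log2)/2$. For $r(n)$ independent uniform points, $2^k-1$ would
be replaced by $2^k$. Thus the extreme spacings differ from those of
independent points, although the bulk spacings agree.

The uniformity in $k$ also reaches the scale of the mean spacing
$\pi\sqrt n/(2r(n))$. Let $M(n,\lambda)$ be the largest number of
lattice points on a closed arc of length $\lambda$ times the mean
spacing. This is an angular analogue of the Erd\H{o}s--Hooley function.

\begin{theorem}\label{thm:load}
Let $\lambda=\lambda(X)$ satisfy
$(\log X)^{-o(1)}\leq\lambda\leq(\log\log X)^{o(1)}$. For all but
$o(\#\cS(X))$ integers $n\in\cS(X)$,
\[
M(n,\lambda)=\Bigl(\frac{\log2}2+o(1)\Bigr)
\frac{\log\log X}{\log(\lambda^{-1}\log\log X)}.
\]
In particular, $M(n,1)\sim\log r(n)/\log\log r(n)$ for almost all
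$n\in\cS$.
\end{theorem}

Beyond the range \eqref{eq:k-range}, an arc of the relevant length is
no longer short compared with the mean spacing. We expect a different
normalization there, and we prove no limit law in that range.

\subsection{Random angle systems}

Write $\T=\R/\Z$, and let $\|\cdot\|$ be the distance to $0$ in $\T$.
The following model extends the one used in \cite{GW,KL} by allowing a
growing number of fixed angles. These will come from the small prime
factors of $n$.

\begin{definition}[Angle systems]\label{def:system}
Let $A\geq1$. An \emph{angle system} with parameters $N,A$ consists of
disjoint finite sets $P_0,P_1$, integers $1\leq a_p\leq A$, and angles
$\theta_p\in\T$ for $p\in P=P_0\cup P_1$, subject to the following
conditions.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item We have $\#P_1=N$. For $p\in P_1$, we have $a_p=1$, and the
$\theta_p$ are independent and uniform.
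\item We have $\#P_0\leq N^{1/4}$, and the $\theta_p$ with $p\in P_0$
are deterministic.
\item Every nonzero $g\in\Z^{P_0}$ with $\max_p|g_p|\leq2A$ satisfies
$\bigl\|\sum_{p\in P_0}g_p\theta_p\bigr\|>2^{-N/2}$.
\end{enumerate}
\end{definition}

For an angle system, put
\[
\cB=\prod_{p\in P}\{0,\ldots,a_p\},
\qquad r=\#\cB,
\qquad R_k=\prod_{p\in P}\bigl((a_p+1)^k-a_p^k\bigr),
\]
and define $\varphi(x)=\sum_px_p\theta_p$ for $x\in\Z^P$. Let $\ell_k$
be the length of the shortest closed arc of $\T$ containing
$\varphi(x)$ for $k$ distinct $x\in\cB$.

\begin{theorem}\label{thm:model}
Fix $A\geq1$, $0<\eps<1$ and $t>0$. As $N\to\infty$,
\[
\Pp\bigl(R_k\ell_k^{k-1}>w_k(k-1)!\,t\bigr)=\ee^{-t}+o(1),
\]
uniformly over all angle systems with parameters $N,A$ and all
$2\leq k\leq(1-\eps)N\log2/\log N$.
\end{theorem}

The difficulty is that the points $\varphi(x)$ satisfy many linear
relations. We show that, with probability tending to one, none of them
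produces a $k$-tuple on an arc of the critical length. For small $k$,
this rests on two inequalities for subspaces meeting the discrete cube.
For large $k$, there are too many subspaces for a union bound, and we
classify the likely relations instead.

Ford, Green and Koukoulopoulos \cite{FGK} studied close divisors by
sorting tuples according to the subspaces spanned by their incidence
vectors, and we organize our count in the same way. Mao and Song
\cite{MS} and Hou and Zhao \cite{HZ} proved matching upper bounds for
divisors by fixing the primes outside the random model and using
estimates uniform in the resulting translations. We treat the small
primes likewise. Lemma~\ref{lem:forms} begins with an argument of
Odlyzko \cite{Od}, and Lemma~\ref{lem:potential} uses the exponential
potential of Jaber, Kumar and Zuckerman \cite{JKZ}.

Section~\ref{sec:cube} contains the results on the cube.
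Section~\ref{sec:clusters} reduces Theorem~\ref{thm:model} to an
estimate for dependent families. Sections~\ref{sec:small}
and~\ref{sec:large} prove that estimate in two ranges of $k$.
Section~\ref{sec:arith} passes from integers to angle systems, and
Section~\ref{sec:proof} completes the proofs of the main results.

\section{Linear subspaces and the discrete cube}\label{sec:cube}

Throughout, we put
\[
m=k-1,\qquad \one=(1,\ldots,1),\qquad
\Omega=\{0,1\}^k\setminus\{\one\}.
\]
We view $\Q^{sk}$ as $s$ blocks of $k$ coordinates. A linear map on
this space is \emph{balanced} if it vanishes on every vector that is
constant on each block. We use repeatedly that an affine subspace of
dimension $d$ contains at most $2^d$ points with coordinates in
$\{0,1\}$.

\subsection{Fibres of balanced maps}

The first lemma shows that a nonzero fibre of a balanced map satisfies
a bound twice as strong as the one just stated.

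\begin{lemma}\label{lem:fibres}
Let $h\geq1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Let $\alpha:\Q^k\to\Q^h$ be balanced and surjective, and put
$j=m-h$. The fibre of $\alpha$ over $0$ contains at most $2^{j+1}-1$
points of $\Omega$. Every other fibre contains at most $2^j$.
\item Let $\beta:\Q^{sk}\to\Q^h$ be balanced and surjective. If
$\omega'$ is uniform on $\Omega^s$, then
$\Pp(\beta(\omega')=0)\leq2^{-h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\alpha$ has dimension $j+1$ and contains $\one$, which
gives the first bound. Choose $j+1$ coordinates that parametrize the
kernel. On any other fibre, some further coordinate equals $L+c$, where
$c\neq0$ and $L$ is a linear form in the chosen coordinates with
$L(\one)=1$.

We show that $L+c\in\{0,1\}$ on at most half of $\{0,1\}^{j+1}$. If $L$
has a coefficient outside $\{0,\pm1\}$, the condition cannot hold at
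both ends of an edge in that direction. Otherwise, the condition can
hold only if $c$ is an integer. The values of $L+c$ at antipodal points
then add up to $1+2c\notin\{0,1,2\}$, so it cannot hold at both. This
proves (i).

By (i), every fibre of $\alpha$ has probability at most $2^{-h}$ in
$\Omega$. For (ii), let $U_c$ be the image under $\beta$ of the first
$c$ blocks, and put $h_c=\dim(U_c/U_{c-1})$. Expose the blocks in the
order $s,\ldots,1$. Given the later blocks, the equation
$\beta(\omega')=0$ prescribes the image of block $c$ in $U_c/U_{c-1}$.
This has probability at most $2^{-h_c}$, and $\sum_ch_c=h$.
\end{proof}

\subsection{Two strict inequalities}

The next two lemmas bound the number of cube points satisfying a given
system of relations. In both, $c_0>0$ is an absolute constant. Note
that
\begin{equation}\label{eq:Omega-power}
(\#\Omega)^{j/m}=2^j(2-2^{-m})^{j/m}.
\end{equation}

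\begin{lemma}\label{lem:between}
Let $s\geq1$, $1\leq j\leq m-1$ and $h=m-j$. If
$\alpha:\Q^k\to\Q^h$ and $\beta:\Q^{sk}\to\Q^h$ are balanced and
surjective, then
\[
\#\{(\omega,\omega')\in\Omega\times\Omega^s\mid
\alpha(\omega)=\beta(\omega')\}
\leq(\#\Omega)^{s+j/m}\,\ee^{-c_0/k}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fibres}, the left side is at most
\[
(\#\Omega)^s\bigl(2^j+(2^j-1)2^{-h}\bigr)
=(\#\Omega)^s\,2^j\bigl(1-2^{-m}+2^{j-m}\bigr).
\]
The function
\[
G(u)=\frac um\log(2-2^{-m})-\log\bigl(1-2^{-m}+2^{u-m}\bigr)
\]
is strictly concave and vanishes at $0$ and $m$. Hence
$G(j)\geq\min\{G(1),G(m-1)\}>0$. As $m\to\infty$, we have
$mG(1)\to\log2$ and $G(m-1)\to\log(4/3)$. Thus $G(j)\gg1/k$, and
\eqref{eq:Omega-power} completes the proof.
\end{proof}

The possible sizes of large intersections of subspaces with the cube
were studied in \cite{MW,GJ}. We need a bound that improves with the
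number of distinct coordinates.

\begin{lemma}\label{lem:within}
Let $1\leq j\leq m-1$. Let $V\leq\Q^k$ have dimension $j+1$ and contain
$\one$, and suppose that no two coordinates agree identically on $V$.
Then
\[
\#(V\cap\Omega)\leq(\#\Omega)^{j/m}\,\ee^{-c_0/k}.
\]
\end{lemma}

\begin{proof}
Parametrize $V$ by $j+1$ coordinates. The other $h=m-j$ coordinates are
distinct linear forms $L$ with $L(\one)=1$, none of which is a chosen
coordinate. Let $F\subseteq\{0,1\}^{j+1}$ be the set on which all these
forms take values in $\{0,1\}$. Then $\#(V\cap\Omega)<\#F$. If
$\#F\leq2^j$, the result follows from \eqref{eq:Omega-power}.

Assume that $\#F>2^j$. In each direction, $F$ contains at least
$\#F-2^j$ edges of the cube. Hence all coefficients of the forms lie in
$\{0,\pm1\}$. Each form therefore involves at least three variables, so
$j\geq2$ and $m\geq3$. Choose a variable $\omega_i$ occurring in the
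largest number of forms, and call this number $d$. Then
\begin{equation}\label{eq:d-large}
3h\leq d(j+1)\leq\frac{3dj}2,
\qquad\text{so}\qquad
\frac jm\geq\frac2{d+2}.
\end{equation}

\begin{claim}\label{clm:edges}
We have $\#F-2^j\leq2^j/(d+1)$.
\end{claim}

\begin{proof}
Restrict each of the $d$ forms $L$ to the hyperplane $\omega_i=0$.
Replace it by $1-L$ if its coefficient of $\omega_i$ is $-1$. This
gives $d$ distinct nonzero affine functions. Let $\rho$ be the
dimension of their span.

These functions take values in $\{0,1\}$ on
$F_0=F\cap\{\omega_i=0\}$. Since $F$ is invariant under
$\omega\mapsto\one-\omega$, we have $\#F_0>2^{j-1}$. Thus $F_0$
affinely spans the hyperplane, and some $\rho$ points of $F_0$
determine every function in the span. It follows that $d\leq2^\rho-1$.

All $d$ functions vanish at the lower endpoint of every edge of $F$ in
direction $i$. Their common zero set is thus nonempty and has dimension
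$j-\rho$. Hence $\#F-2^j\leq2^{j-\rho}\leq2^j/(d+1)$.
\end{proof}

The quantity $(d+2)\log\frac{d+2}{d+1}$ decreases with $d$. By
Claim~\ref{clm:edges} and \eqref{eq:d-large},
\[
\log\frac{\#F}{2^j}\leq\log\frac{d+2}{d+1}
\leq\frac{3\log(3/2)}{d+2}
\leq\frac jm\cdot\frac32\log\frac32
<0.609\,\frac jm.
\]
Since $\log(2-2^{-m})\geq\log(15/8)>0.628$, the result follows from
\eqref{eq:Omega-power}.
\end{proof}

\subsection{Cube points spanned by random rows}

Consider a $D\times N$ matrix with entries in $\{0,1\}$, whose rows are
divided into nonempty blocks $B_0,\ldots,B_s$. Subtract the first row
of each block from the other rows of that block. We call the matrix
\emph{independent} if the resulting differences are linearly
independent.

A \emph{form} is a formal rational combination of the rows whose
coefficients sum to $1$ on $B_0$ and to $0$ on every other block. For
an independent matrix, distinct forms have distinct values in $\Q^N$. A
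form is \emph{extra} if it is not a single row and its value lies in
$\{0,1\}^N$. Let $\nu$ be the number of extra forms.

We use Erd\H{o}s's inequality \cite{Er}: a linear combination of $d$
independent uniform bits with nonzero coefficients takes any given
value with probability at most $2^{-d}\binom d{\lfloor d/2\rfloor}$.
This bound is at most $d^{-1/2}$, and at most $3/8$ if $d\geq3$. We
also use the following observation.
\begin{equation}\label{eq:three-quarters}
\parbox{0.85\textwidth}{An affine function of independent uniform bits
lies in $\{0,1\}$ with probability at most $3/4$, unless it is $0$,
$1$, $v$ or $1-v$ for one of the bits $v$.}
\end{equation}
Indeed, two bits with nonzero coefficients produce at least three
values, and the case of at most one bit is immediate.

\begin{lemma}\label{lem:forms}
Let the entries be independent uniform bits, and let $D=o(N)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
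\item The probability that the matrix is independent and $\nu\geq1$ is
at most $(3/4+o(1))^N$.
\item For each $\eta>0$ there is $\nu_0(\eta)$ such that the
probability that the matrix is independent and $\nu\geq\nu_0(\eta)$ is
at most $(1/2+\eta+o(1))^N$.
\item There is an absolute constant $\nu_1$ for which the following
holds outside an event of probability at most $(2/5+o(1))^N$. If the
matrix is independent and $\nu>\max\{\nu_1,\#B_0\}$, then there are
$c\geq1$, $g\in\Z^N$ and a fixed sign such that every extra form has
value $g\pm v$ for some row $v\in B_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first discard long forms. Suppose that the matrix is independent and
that an extra form involves exactly $d\geq100$ rows. Among the forms
supported on these rows, it is determined by its values on some $d$
columns. There are $\ee^{o(N)}$ choices for the rows, the columns and
these values. Condition on the entries of the chosen columns, so that
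the form is fixed. On each other column, its value lies in $\{0,1\}$
with probability at most $2d^{-1/2}\leq1/5$. Hence long extra forms
occur with probability at most $(1/5+o(1))^N$.

An extra form involving fewer than $100$ rows is the unique solution of
a linear system in fewer than $100$ unknowns, with all coefficients and
right sides in $\{0,1\}$. Its coefficients therefore lie in an absolute
finite set. We call forms with these two properties \emph{short}. There
are $N^{O(1)}$ short forms, so a union bound over boundedly many of
them costs $N^{O(1)}$. Part (i) now follows from
\eqref{eq:three-quarters}.

Fix $M\geq6$, and suppose that $\nu$ is large in terms of $M$. Apply
the sunflower lemma \cite{ER} to the supports of the extra forms, and
then the pigeonhole principle. We obtain extra forms
\[
\kappa+\pi_1,\ \ldots,\ \kappa+\pi_M,
\]
where $\kappa,\pi_1,\ldots,\pi_M$ have disjoint supports and the
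$\pi_i$ are nonzero. We may also arrange that every $\pi_i$ is a single
row, or every $\pi_i$ is minus a single row, or no $\pi_i$ is of either
kind.

Consider one column, and condition on the value of $\kappa$ there. In
the third case, all $M$ values lie in $\{0,1\}$ with probability at
most $(3/4)^M$. In the first two cases, put $\kappa_0=0$ and
$\kappa_0=1$, respectively. If $\kappa\neq\kappa_0$, the probability is
at most $2^{-M}$. Thus the unconditional probability is at most
\begin{equation}\label{eq:sunflower}
\Pp(\kappa=\kappa_0)+2^{-M}.
\end{equation}
Here $\kappa$ is not the zero combination, and its coefficients sum to
$2\kappa_0$. Erd\H{o}s's inequality and inspection of supports of size
at most two show that $\Pp(\kappa=\kappa_0)\leq3/8$, with one
exception. In the exceptional case, the event $\kappa=\kappa_0$ is
\begin{equation}\label{eq:hyperplanes}
u=u'\qquad\text{or}\qquad u+u'=1
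\end{equation}
for two rows $u,u'$, and it has probability $1/2$. Taking $M$ large
proves (ii).

For (iii), take $M=6$. Since $(3/4)^6$ and $3/8+2^{-6}$ are less than
$2/5$, we may assume that \eqref{eq:hyperplanes} occurs. Let $f$ be any
extra form. Suppose that, as a function of one column, $f$ does not
always lie in $\{0,1\}$ on the event \eqref{eq:hyperplanes}. By
\eqref{eq:three-quarters}, the bound \eqref{eq:sunflower} for the
$M+1$ forms together becomes $\frac12\cdot\frac34+2^{-6}<\frac25$.
We may therefore exclude this too.

Now eliminate $u'$ using \eqref{eq:hyperplanes}. The coefficients of
$f$ sum to $1$, so \eqref{eq:three-quarters} shows that, in the two
cases respectively,
\[
f=v+b(u-u')\quad(b\neq0)
\qquad\text{or}\qquad
f=u+u'-v
\]
for some row $v$.

If $u$ and $u'$ lie in the same block, the block sums force $v\in B_0$.
In the first case, $b$ is then determined by $v$, as one sees on a
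column where $u$ and $u'$ differ. Hence $\nu\leq\#B_0$, contrary to
hypothesis. If they lie in different blocks, the block sums force one
of them to lie in $B_0$. Call it $u$, and let $u'\in B_c$. Then
$v\in B_c$, and $f$ equals $(u-u')+v$ or $(u+u')-v$, respectively. This
proves (iii).
\end{proof}

\section{Clusters and the Poisson reduction}\label{sec:clusters}

Fix $A,\eps,t$ as in Theorem~\ref{thm:model}. In
Sections~\ref{sec:clusters}--\ref{sec:large}, implied constants may
depend on these parameters and on the fixed integer $s$. Define $\ell$
and $q$ by
\begin{equation}\label{eq:ell}
q=\frac{\ell^m}{m!},\qquad R_kq=w_kt.
\end{equation}
Since $R_k\geq(\#\Omega)^N$, we have
\begin{equation}\label{eq:ell-upper}
\ell\ll k\,(\#\Omega)^{-N/m}\leq k2^{-N}.
\end{equation}
In particular, $2\ell<2^{-N/2}$ for large $N$.

\subsection{Clusters and free families}

A tuple $\bx=(x_1,\ldots,x_k)\in\cB^k$ is a \emph{cluster} if
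\[
\varphi(x_i-x_1)=u_i\bmod1
\qquad\text{with}\qquad
0=u_1<u_2<\cdots<u_k\leq\ell.
\]
We use the same term for shorter tuples when their length is specified.
The map $\varphi$ is almost surely injective on $\cB$. Thus
$\ell_k\leq\ell$ if and only if a cluster exists. The order of a
cluster is determined by its set of points.

Write $a=(a_p)_{p\in P}$. The \emph{reversal} of $\bx$ is
$(a-x_k,\ldots,a-x_1)$. Two tuples are \emph{equivalent} if one is a
translate of the other or of its reversal. Equivalent tuples are
clusters simultaneously. A tuple is \emph{reduced} if
$\min_ix_{i,p}=0$ for every $p$. Every tuple has exactly one reduced
translate, and there are $R_k$ reduced tuples.

For $x\in\Z^P$, let $\bar x\in\Z^N$ be its restriction to $P_1$. The
\emph{differences} of $\bx$ are the vectors $\bar x_i-\bar x_1$ with
$2\leq i\leq k$. A family of $s$ tuples is \emph{free} if its $sm$
differences are linearly independent. This depends only on the
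equivalence classes.

A free class contains exactly $w_k$ reduced tuples. Indeed, for $k=2$
the reversal is a translate. For $k\geq3$, this would give the relation
$x_2-x_1=x_k-x_{k-1}$.

Integer vectors with linearly independent restrictions to $P_1$ have
independent uniform images under $\varphi$. Let
$\by^1,\ldots,\by^s$ be a free family whose differences span $W$. Let
$x_0,\ldots,x_j\in\cB$ have differences that are linearly independent
modulo $W$. Then
\begin{equation}\label{eq:probability}
\Pp\bigl(\by^1,\ldots,\by^s\text{ and }(x_0,\ldots,x_j)
\text{ are clusters}\bigr)=q^s\,\frac{\ell^j}{j!}.
\end{equation}

The next lemma is where the separation of the fixed angles enters.

\begin{lemma}\label{lem:lift}
The points of a cluster have distinct restrictions to $P_1$. Suppose
that $\by$ and $\bz$ are clusters and that
$\bar z_i\mp\bar y_{\sigma(i)}$ is independent of $i\in I$, for a fixed
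sign and a map $\sigma$ on a set $I$ of indices. Then
$z_i\mp y_{\sigma(i)}$ is independent of $i\in I$.
\end{lemma}

\begin{proof}
The vector $z_i-z_{i'}\mp(y_{\sigma(i)}-y_{\sigma(i')})$ is supported
on $P_0$ and has entries at most $2A$ in absolute value. Its image
under $\varphi$ lies within $2\ell$ of $0$. By
Definition~\ref{def:system}(c), it vanishes. The first assertion
follows in the same way.
\end{proof}

\subsection{Reduction to dependent families}

Let $F_s$ be the number of sequences of $s$ classes of clusters that
form a free family. Call such a sequence \emph{bad} if there is a free
cluster, in none of its classes, whose addition makes the family
non-free. Let $Z_s$ be the number of bad sequences, with $F_0=1$ and
$Z_0=0$.

\begin{proposition}\label{prop:key}
Uniformly under the hypotheses of Theorem~\ref{thm:model}, the
following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
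\item With probability $1-o(1)$, every cluster is free.
\item For every fixed $s\geq1$, we have $\E Z_s=o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:model}, assuming
Proposition~\ref{prop:key}]
Choose $s$ reduced tuples independently and uniformly. Their columns
indexed by $P_1$ are independent and uniform on $\Omega^s$. By
Lemma~\ref{lem:fibres}(ii) with $h=1$, each new column increases the
rank of the differences with probability at least $1/2$, until that
rank is $sm$. Since $sm=o(N)$, the family is free with probability
$1-o(1)$. Hence \eqref{eq:ell} and \eqref{eq:probability} give
\begin{equation}\label{eq:moments}
\E F_s=(1-o(1))(R_kq/w_k)^s=t^s+o(1).
\end{equation}

Let $K$ be the number of classes of free clusters, and fix an even
integer $S\geq2$. Let $\mathcal E$ be the event that some set of at
most $S$ distinct such classes is not a free family. Outside
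$\mathcal E$, we have $F_s=K(K-1)\cdots(K-s+1)$ for $s\leq S$.

On $\mathcal E$, take a sequence counted by $F_s$. Append, one at a
time, those classes of the non-free set that it does not contain, and
stop just before freeness fails. The result is a bad sequence of length
less than $s+S$, which determines the original sequence. Therefore
\[
F_s1_{\mathcal E}\leq Z_s+\cdots+Z_{s+S-1}.
\]
By Proposition~\ref{prop:key}(ii), we have
$\E(F_s1_{\mathcal E})=o(1)$ for $0\leq s\leq S$. The case $s=0$ says
that $\Pp(\mathcal E)=o(1)$. Bonferroni's inequalities and
\eqref{eq:moments} now give
\[
\sum_{s=0}^{S-1}\frac{(-t)^s}{s!}-o(1)
\leq\Pp(K=0)\leq
\sum_{s=0}^{S}\frac{(-t)^s}{s!}+o(1).
\]
Letting $S\to\infty$, we obtain $\Pp(K=0)=\ee^{-t}+o(1)$. By
Proposition~\ref{prop:key}(i), this differs from $\Pp(\ell_k>\ell)$ by
$o(1)$.
\end{proof}

\section{The range \texorpdfstring{$k\leq N^{1/4}$}{k at most N\^{}(1/4)}}
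\label{sec:small}

In this range we can sum over all possible spaces of relations. Put
$r_0=r/2^N$. We use that at most $2^{D^2}$ subspaces of $\Q^D$ are
spanned by points of $\{0,1\}^D$. By \eqref{eq:ell-upper} and
Definition~\ref{def:system}(b), for $0\leq j\leq m$ we have
\begin{equation}\label{eq:small-loss}
2^{(s+1)^2k^2}r_0^k\,\ell^j
\leq\ee^{O(N^{1/2})}(\#\Omega)^{-Nj/m}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $k\leq N^{1/4}$]
(i) Let $\bz$ be a reduced cluster whose differences have rank $j<m$.
Let $V$ be spanned by $\one$ and the columns of $\bz$ indexed by $P_1$.
Then $\dim V=j+1$. By Lemma~\ref{lem:lift}, no two coordinates agree on
$V$, and in particular $j\geq1$.

At most $r_0^k\,\#(V\cap\Omega)^N$ reduced tuples give rise to $V$. By
\eqref{eq:probability}, applied to a subsequence of $j+1$ points, each
is a cluster with probability at most $\ell^j$.
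Lemma~\ref{lem:within} and \eqref{eq:small-loss} bound the expected
number of non-free reduced clusters by
\begin{equation}\label{eq:small-final}
\exp\bigl(O(N^{1/2})-c_0N/k\bigr)=o(1).
\end{equation}

(ii) Let $\by^1,\ldots,\by^s$ be reduced representatives of a bad
sequence, with differences spanning $W$. Let $\bz$ be a reduced free
cluster witnessing that it is bad. Let $j<m$ be the rank of the
differences of $\bz$ modulo $W$.

\medskip\noindent\textbf{Case 1.} $j\geq1$.
The linear relations among all the differences form a space of
dimension $h=m-j$. A basis of this space gives balanced maps
$\alpha,\beta$ with values in $\Q^h$ such that
$\alpha(\omega)=\beta(\omega')$ for every column $(\omega,\omega')$ of
$(\bz,\by^1,\ldots,\by^s)$ indexed by $P_1$. The map $\alpha$ is
surjective because the family $\by^1,\ldots,\by^s$ is free. The map
$\beta$ is surjective because $\bz$ is free.

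The space of relations is determined by the span of the columns. For
each such space, Lemma~\ref{lem:between} bounds the number of choices
of the $s+1$ tuples by
\[
R_k^s\,r_0^k\,(\#\Omega)^{Nj/m}\ee^{-c_0N/k}.
\]
All of them are clusters with probability at most $q^s\ell^j$. By
\eqref{eq:ell} and \eqref{eq:small-loss}, the contribution to $\E Z_s$
is again bounded by \eqref{eq:small-final}.

\medskip\noindent\textbf{Case 2.} $j=0$.
Call a free family \emph{exceptional} if $W$ contains a nonzero vector
of $\{0,\pm1\}^N$ that is not of the form $\bar y^c_i-\bar y^c_{i'}$.

\begin{claim}
There are $o(R_k^s)$ exceptional families of reduced tuples.
\end{claim}

\begin{proof}
Such a vector is the value of a unique nonzero balanced functional
$\beta$ on the rows. This functional is determined by at most $sk$
columns and its values on them. Hence it lies in a fixed set of size
$\ee^{O(k^2)}$.

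If $\beta$ involves at least three rows, these produce at least four
values when the other rows are fixed. Otherwise, $\beta$ is $b$ times a
difference of two rows in one block, with $b\neq0,\pm1$. In both cases,
$\beta\notin\{0,\pm1\}$ on at least $1/8$ of $\{0,1\}^{sk}$. Replacing
a block $\one$ by zeros preserves $\beta$. So the same holds on a
proportion at least $2^{-s-3}$ of $\Omega^s$. The proportion of
exceptional families is thus at most
$\ee^{O(k^2)}(1-2^{-s-3})^N=o(1)$.
\end{proof}

Exceptional families therefore contribute $o((R_kq)^s)=o(1)$ to
$\E Z_s$. Suppose that the family is not exceptional. Then every
$\bar z_i-\bar z_{i'}$ with $i\neq i'$ is uniquely a difference of two
rows in one block. If two such formal differences differ by a third,
they share their positive term or their negative term. If two distinct
ones share their positive term, any further one sharing a term in this
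way with both must have that positive term too. The same holds for
negative terms.

Apply this to the vectors $\bar z_i-\bar z_1$. We obtain a block $c$, a
sign and a permutation $\sigma$ such that
$\bar z_i\mp\bar y^c_{\sigma(i)}$ is independent of $i$. By
Lemma~\ref{lem:lift}, the cluster $\bz$ is equivalent to $\by^c$, a
contradiction.
\end{proof}

\section{The range \texorpdfstring{$k>N^{1/4}$}{k greater than N\^{}(1/4)}}
\label{sec:large}

In this range, $R_k=(1+o(1))r^k$. We may therefore sum over all tuples
in $\cB^k$ instead of reduced tuples. Put
\[
\lambda=r\ell,\qquad \mu_j=\frac{r\lambda^j}{j!}.
\]
Then $\mu_m=r^kq\asymp1$. The upper bound for $k$ in
Theorem~\ref{thm:model} gives
\begin{equation}\label{eq:lambda}
\lambda\ll m2^{-N/m}\leq N^{-\eps}.
\end{equation}
Also $(m/\lambda)^m\ll\ee^mr=2^{N+o(N)}$, so
\begin{equation}\label{eq:mu}
\mu_j\leq\mu_m(m/\lambda)^{m-j}\leq2^{(1-j/m)N+o(N)}
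\qquad(0\leq j\leq m).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $k>N^{1/4}$]
We prove both parts together. Let $s\geq0$, and let
$\by^1,\ldots,\by^s$ be a free family of clusters with differences
spanning $W$. Suppose that $\bz$ is a cluster, equivalent to none of
them, whose differences have rank $j<m$ modulo $W$. We show that the
expected number of families for which such a $\bz$ exists is $o(1)$.
For $s=0$, this is part (i).

Choose a subsequence $x_0,\ldots,x_j$ of $\bz$ whose differences are
independent modulo $W$. Form the matrix with blocks
\[
B_0=(\bar x_0,\ldots,\bar x_j),\qquad
B_c=(\bar y^c_1,\ldots,\bar y^c_k)\quad(1\leq c\leq s).
\]
It is independent and has $o(N)$ rows. By Lemma~\ref{lem:lift}, the
other $h=m-j$ points of $\bz$ give $h$ distinct extra forms.

By \eqref{eq:probability}, the matrices with any given property
contribute at most
\begin{equation}\label{eq:union}
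(r^kq)^s\mu_j\,
\Pp(\text{a uniform matrix is independent and has the property}).
\end{equation}
Put $\delta=1/(4(A+1))$.

\medskip\noindent\textbf{Case 1.} $j\geq3m/5$.
By \eqref{eq:mu} and Lemma~\ref{lem:forms}(i), the quantity
\eqref{eq:union} is at most $(2^{2/5}\cdot3/4+o(1))^N$. Since
$2^{2/5}<4/3$, the sum over these $j$ is $o(1)$.

\medskip\noindent\textbf{Case 2.} $\delta m\leq j<3m/5$.
Here $h\geq2m/5\to\infty$. By \eqref{eq:mu} and
Lemma~\ref{lem:forms}(ii), the quantity \eqref{eq:union} is at most
$(2^{1-\delta}(1/2+\eta)+o(1))^N$ for every fixed $\eta>0$. Taking
$\eta$ small, we again obtain a total of $o(1)$.

\medskip\noindent\textbf{Case 3.} $j<\delta m$.
Now $h>\max\{\nu_1,j+1\}$ for large $N$. The exceptional event in
Lemma~\ref{lem:forms}(iii) contributes at most $(4/5+o(1))^N$. Outside
this event we must have $s\geq1$. By Lemma~\ref{lem:lift}, there are
$c\geq1$, $g\in\Z^P$ and a sign such that
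\begin{equation}\label{eq:overlap}
g\pm y^c_i\text{ is a point of }\bz
\text{ for at least }h\geq(1-2\delta)k\text{ indices }i.
\end{equation}

Call the family \emph{regular} if the following conditions hold for
every $c$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item For every $p\in P$, each of the values $0$ and $a_p$ occurs more
than $2\delta k$ times among $y^c_{1,p},\ldots,y^c_{k,p}$.
\item The only points of $\{0,1\}^N$ in $\bar y^c_1+W$ are
$\bar y^c_1,\ldots,\bar y^c_k$.
\end{enumerate}
For uniformly chosen tuples, each value in (a) occurs at least
$4\delta k$ times on average. By Chernoff's inequality, (a) fails with
probability $O(N\ee^{-c_1k})=o(1)$, where $c_1=c_1(A)>0$. Apply
Lemma~\ref{lem:forms}(i) to the $s$ tuples alone, with $\by^c$ as the
distinguished block. It shows that the family is free and fails (b)
with probability $o(1)$. Thus irregular families contribute
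$o((r^kq)^s)=o(1)$.

Suppose that the family is regular. By (a), the points $y^c_i$ in
\eqref{eq:overlap} attain both $0$ and $a_p$ in every coordinate $p$.
Since $g\pm y^c_i\in\cB$, we have $g=0$ for the plus sign and $g=a$ for
the minus sign. After reversing $\bz$ if necessary, we may assume that
$\bz$ and $\by^c$ share a point. They are not equivalent, so $\bz$
contains a point $z$ that is not in $\by^c$. This point satisfies
\[
\|\varphi(z-y^c_i)\|\leq2\ell\qquad(1\leq i\leq k).
\]
Definition~\ref{def:system}(c) gives $\bar z\neq\bar y^c_i$ for every
$i$. By (b), we have $\bar z-\bar y^c_1\notin W$.

For a fixed family and a fixed $z$ with this last property,
$\varphi(z-y^c_1)$ is uniform and independent of the event that the
family consists of clusters. Summing over the family, $c$ and $z$, we
bound the remaining contribution by
\[
(r^kq)^s\cdot s\cdot r\cdot4\ell\ll\lambda.
\]
This is $o(1)$ by \eqref{eq:lambda}.
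\end{proof}

\section{Arithmetic setup and reduction to angle systems}
\label{sec:arith}

For a prime $p\equiv1\pmod4$, let $\pi_p$ be the Gaussian prime of norm
$p$ with $0<\arg\pi_p<\pi/4$, and put
$\theta_p=(4/\pi)\arg\pi_p\in(0,1)$. By unique factorization in
$\Z[i]$, the arguments of the lattice points on $u^2+v^2=n$, divided by
$\pi/2$ and reduced modulo $1$, are a translate of the $r(n)$ points
\begin{equation}\label{eq:angles}
\sum_{p\equiv1\ (\mathrm{mod}\ 4)}x_p\theta_p
\qquad(0\leq x_p\leq a_p).
\end{equation}
For $\ell<1$, we thus have $\ell_k(n)\leq\ell$ if and only if an arc of
$\T$ of length $\ell$ contains $k$ of these points.

We use three classical results. The first is Landau's estimate
$\#\cS(X)\asymp X/\sqrt{\log X}$. If $d\leq\sqrt X$ is composed of
primes congruent to $1$ modulo $4$, it gives
\begin{equation}\label{eq:landau}
\#\{n\in\cS(X):d\mid n\}\leq\#\cS(X/d)\ll\#\cS(X)/d.
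\end{equation}
The second is that the number $\omega_1(n)$ of prime factors of $n$
congruent to $1$ modulo $4$ has normal order $\frac12\log\log n$ on
$\cS$. This follows by Rankin's method from the bound
\[
\sum_{n\in\cS(X)}z^{\omega_1(n)}\ll_zX(\log X)^{z/2-1}
\qquad(0<z<2),
\]
a case of \cite[Theorem~01]{HT}. The third is the theorem of Kubilius
\cite{Ku} (see also \cite[Chapter~5]{IK}). For an absolute constant
$c>0$, uniformly for intervals $I\subseteq[0,1]$ and $U\geq2$,
\begin{equation}\label{eq:kubilius}
\#\{p\leq U:p\equiv1\ (\mathrm{mod}\ 4),\ \theta_p\in I\}
=\tfrac12|I|\operatorname{li}(U)
+O\bigl(U\ee^{-c\sqrt{\log U}}\bigr).
\end{equation}

Put
\[
\Lambda=\log\log X,\qquad Y=\exp(\Lambda^3),\qquad
H=\lceil(\log X)^2\rceil.
\]
Divide $(Y,\infty)$ into consecutive \emph{cells} of the form
$(U,U(1+1/H)]$. For $n\in\cS(X)$, let $P_0$ and $P_1$ be the sets of
its prime factors congruent to $1$ modulo $4$ that are at most $Y$ and
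greater than $Y$, respectively. Put $N=\#P_1$.

\subsection{Exceptional integers}

We first show that the small prime factors of a typical integer satisfy
the conditions of Definition~\ref{def:system}.

\begin{lemma}\label{lem:good}
Fix $A\geq1$. All but a proportion $O(2^{-A})+o(1)$ of the integers
$n\in\cS(X)$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item No prime $p>Y$ satisfies $p^2\mid n$, and no cell contains two
prime factors of $n$.
\item We have $a_p\leq A$ for $p\in P_0$,
$\#P_0\leq(\log\Lambda)^2$, and $N=(1/2+o(1))\Lambda$.
\item Every nonzero $g\in\Z^{P_0}$ with $\max_p|g_p|\leq2A$ satisfies
$\bigl\|\sum_pg_p\theta_p\bigr\|>(\log X)^{-1/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of positive integers up to $X$ that fail (i) is
\[
\ll\frac XY+X\sum_{p\leq X}\frac1p
\sum_{p<p'\leq p(1+1/H)}\frac1{p'}
\ll\frac XY+\frac{X\Lambda}H=o(\#\cS(X)).
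\]
Apply \eqref{eq:landau} to $d=p^{A+1}\leq\sqrt X$, and use the trivial
bound for larger $d$. The proportion of $n$ with $a_p>A$ for some
$p\in P_0$ is then $O(2^{-A})+o(1)$. By \eqref{eq:landau} again,
$\#P_0$ has mean $O(\log\Lambda)$. Markov's inequality and the normal
order of $\omega_1$ give the rest of (ii).

Suppose that (ii) holds and that $g$ violates (iii). Let $p^*$ be the
largest prime with $g_{p^*}\neq0$, and put $Y_0=\exp(\Lambda^{1/2})$.

Assume first that $p^*\leq Y_0$. Let $\gamma$ be the product of
$\pi_p^{g_p}$ over $g_p>0$ and of $\overline{\pi_p}^{\,-g_p}$ over
$g_p<0$. The Gaussian integer $\gamma^4$ is not real, so
\[
\pi\Bigl\|\sum_pg_p\theta_p\Bigr\|
\geq|\sin(4\arg\gamma)|\geq|\gamma|^{-4}
\geq Y_0^{-4A\#P_0}=(\log X)^{-o(1)}.
\]
This is a contradiction for large $X$.

Hence $Y_0<p^*\leq Y$. Fix $g_{p^*}$, the other primes in the support
of $g$, and their coefficients. Then $\theta_{p^*}$ lies in $O(A)$
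intervals of total length $2(\log X)^{-1/10}$. By \eqref{eq:kubilius}
and partial summation, the sum of $1/p^*$ over such primes is
$O_A(\exp(-c'\Lambda^{1/4}))$ for some $c'>0$. The product of the
primes in the support of $g$ is at most
$Y^{(\log\Lambda)^2}\leq\sqrt X$. By \eqref{eq:landau}, the proportion
of these $n$ is
\[
\ll_A\exp(-c'\Lambda^{1/4})\prod_{p\leq Y}\Bigl(1+\frac{4A}p\Bigr)
\ll_A\exp(-c'\Lambda^{1/4})\Lambda^{12A}=o(1).
\qedhere
\]
\end{proof}

\subsection{Coupling the large prime factors}

Within a cell, the angles of primes are nearly uniform. This lets us
replace all the large prime factors by random angles at once.

\begin{proposition}\label{prop:coupling}
Fix $A\geq1$. After a proportion $O(2^{-A})+o(1)$ of its elements is
removed, $\cS(X)$ can be partitioned into classes with the following
properties. Each class has an associated angle system with parameters
$N,A$, where
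\begin{equation}\label{eq:sizes}
N=(1/2+o(1))\Lambda,\qquad \#P_0\leq(\log\Lambda)^2,
\end{equation}
and $r(n)=r$ and $R_k(n)=R_k$ throughout the class. A uniform element
$n$ of the class can be coupled with the angle system so that, with
probability $1-o(1)$, each point \eqref{eq:angles} lies within $N/H$ of
the corresponding point $\varphi(x)$. All errors are uniform over the
classes.
\end{proposition}

\begin{proof}
Remove the exceptions in Lemma~\ref{lem:good}. Also remove the integers
exceeding $X(1+1/H)^{-\Lambda}$, of which there are
$O(X\Lambda/H)=o(\#\cS(X))$. A remaining integer has the form
$n_0p_1\cdots p_N$. Here $n_0\in\cS$ has no prime factor above $Y$, and
the $p_i$ are primes congruent to $1$ modulo $4$ in distinct cells.

Define its class by keeping $n_0$ fixed and letting each $p_i$ range
over all such primes in its cell. Every element of the class lies in
$\cS(X)$ and has the properties in Lemma~\ref{lem:good}. Distinct
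classes are disjoint, and they cover all remaining integers.

The primes of $P_0$, with their true angles and exponents, give the
fixed part of an angle system. Indeed,
$2^{-N/2}<(\log X)^{-1/10}$ for large $X$, since $(\log2)/4>1/10$.

For a uniform element of the class, $p_1,\ldots,p_N$ are independent
and uniform among the admissible primes in their cells. Divide $[0,1)$
into $H$ equal intervals. For $Y\leq U\leq X$, the error in
\eqref{eq:kubilius} is $O(U(\log X)^{-100})$. Thus $\theta_{p_i}$ lies
in each interval with probability $(1+O(1/H))/H$. We can therefore
couple the $\theta_{p_i}$ with independent uniform angles so that, with
probability $1-O(N/H)$, each pair lies in the same interval. This
proves the proposition.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

In each proof, we apply Proposition~\ref{prop:coupling} with $A$ fixed,
and let $A\to\infty$ at the end. By \eqref{eq:sizes}, every class
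satisfies
\begin{equation}\label{eq:r-size}
r=(\log X)^{(\log2)/2+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotonicity in $t$ and continuity of $\ee^{-t}$, it suffices to
treat a fixed $t>0$. We may assume that $\eps<(\log 2)/2$. By
\eqref{eq:k-range} and \eqref{eq:sizes}, we have
$k\leq(1-\eps)N\log2/\log N$ for large $X$. So
Theorem~\ref{thm:model} applies to every class.

Let $\ell(t)$ be defined by \eqref{eq:ell}. Since
$R_k^{1/(k-1)}\leq r^2$, equation \eqref{eq:r-size} gives
$\ell(t)\gg_t(\log X)^{-1}$. Hence $2N/H=o(\ell(t)/k)$. For any fixed
$0<t_-<t<t_+$ and large $X$, it follows that
\[
\ell(t_-)\leq\ell(t)-2N/H,\qquad \ell(t)+2N/H\leq\ell(t_+).
\]
When the coupling succeeds, the lengths of the shortest arcs containing
$k$ points differ by at most $2N/H$. The proportion of each class with
$\ell_k(n)>\ell(t)$ therefore lies between $\ee^{-t_+}-o(1)$ and
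$\ee^{-t_-}+o(1)$. Sum over the classes, and let $t_\pm\to t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
For fixed $k$, equation \eqref{eq:sizes} gives
\[
R_k=(2^k-1)^N\ee^{O_{A,k}(\#P_0)}
=(\log X)^{\frac12\log(2^k-1)+o(1)}.
\]
By Theorem~\ref{thm:main}, we have
$R_k(n)\ell_k(n)^{k-1}=(\log X)^{o(1)}$ for almost all $n$. This proves
the first assertion. The second follows by applying it to $k$ and
$k+1$.
\end{proof}

For Theorem~\ref{thm:load}, we need an upper bound that remains valid
at the scale of the mean spacing.

\begin{lemma}\label{lem:potential}
Fix $A$, and let $\ee^{-o(N)}\leq\lambda\leq N^{o(1)}$. In an angle
system with parameters $N,A$, with probability $1-o(1)$, every arc of
length $\lambda/r$ contains at most
\[
(1+o(1))\frac{N\log2}{\log(N/\lambda)}
\]
of the points $\varphi(x)$ with $x\in\cB$.
\end{lemma}

\begin{proof}
Put $\ell=\lambda/r$ and $b=N/(\lambda(\log N)^2)>1$. Order $P_1$, and
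denote its angles by $\vartheta_1,\ldots,\vartheta_N$. For $u\in\T$,
let $f_i(u)$ count the $x\in\cB$ that vanish on the last $N-i$ elements
of $P_1$ and satisfy $\varphi(x)\in u+[0,2\ell]$. Define
\[
\Phi_i=\int_\T b^{f_i(u)}\,du\geq1.
\]
Since $f_{i+1}(u)=f_i(u)+f_i(u-\vartheta_{i+1})$, the conditional
expectation of $\Phi_{i+1}$ given $\vartheta_1,\ldots,\vartheta_i$ is
$\Phi_i^2$. Jensen's inequality gives
$\E\log\Phi_{i+1}\leq2\,\E\log\Phi_i$.

By Definition~\ref{def:system}(c), the function $f_0$ takes only the
values $0$ and $1$. Thus $\Phi_0\leq1+2\ell rb/2^N$, and
\[
\E\log\Phi_N\leq2^N\log\Phi_0\leq2\lambda b=\frac{2N}{(\log N)^2}.
\]
By Markov's inequality, $\log\Phi_N\leq N/\log N$ with probability
$1-o(1)$.

If an arc of length $\ell$ contains $M$ points, then $f_N\geq M$ on a
set of measure at least $\ell$. Hence $\Phi_N\geq\ell b^M$, and
\[
M\log b\leq\log(r/\lambda)+N/\log N\leq(1+o(1))N\log2.
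\]
Since $\log b\sim\log(N/\lambda)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:load}]
By \eqref{eq:r-size}, we have $2N/H\leq\lambda/r$ for large $X$. The
upper bound follows from Proposition~\ref{prop:coupling} and
Lemma~\ref{lem:potential}, applied with $2\lambda$.

For the lower bound, fix a small $\eps>0$ and put
\[
k=\left\lfloor\Bigl(\frac{\log2}2-\eps\Bigr)
\frac{\Lambda}{\log(\Lambda/\lambda)}\right\rfloor.
\]
The hypotheses on $\lambda$ show that $k\to\infty$ and that
\eqref{eq:k-range} holds with $\eps/2$ in place of $\eps$. On every
class,
\[
R_k\geq r^k\Bigl(1-\Bigl(\frac A{A+1}\Bigr)^k\Bigr)^{\#P}
=r^k\ee^{-o(\Lambda)}.
\]
Since $k\leq\Lambda$, equation \eqref{eq:r-size} gives
\[
\log\frac{R_k(\lambda/r)^{k-1}}{w_k(k-1)!}
\geq\log r-k\log(\Lambda/\lambda)-o(\Lambda)
\geq(\eps-o(1))\Lambda.
\]
The right side tends to infinity. By Theorem~\ref{thm:main}, we have
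$\ell_k(n)\leq\lambda/r(n)$ for all but $o(\#\cS(X))$ of the integers
in these classes. Thus $M(n,\lambda)\geq k$ for such $n$. Letting
$\eps\to0$ proves the lower bound. The final assertion follows from
\eqref{eq:r-size}.
\end{proof}

\end{document}
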